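\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
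\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\def\mint{\times\hskip-1.1em\int}

\begin{document}

\title{A short proof of the Gross--Zagier type formula for Darmon points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, Rotger and Vigni related Darmon points on Jacobians of Shimura curves to central values of $L$-functions of elliptic curves over real quadratic fields. Granting the rationality of these points, they deduced a vanishing theorem for Selmer groups. We give short proofs of both results. The formula is obtained by gluing two splittings of a $2$-cocycle over the amalgam decomposition of Ihara's group. In the application, an elementary argument with binary quadratic forms replaces Ihara's lemma for Shimura curves, and no multiplicity one theorem is needed.
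\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. The first is to give a direct proof of the Gross--Zagier type formula of Longo, Rotger and Vigni \cite[Theorem 1.1]{LRV2}. The second is to shorten the passage from that formula to the vanishing of Selmer groups \cite[Theorem 1.2]{LRV2}. We take the definitions and conjectures of \cite{LRV2} as given, but use none of the results proved there.

The points in question originate with Darmon \cite{Dar}. Dasgupta \cite{Das} constructed them on modular Jacobians, Greenberg \cite{Gr} on elliptic curves parametrized by Shimura curves, and Longo, Rotger and Vigni \cite{LRV1}, \cite{LRV2} on the Jacobians of Shimura curves. Their link with special values modulo $p$ was found by Bertolini, Darmon and Dasgupta \cite{BDD}, for modular curves and the trivial character.

We now fix the setting. Let $E_{/\Q}$ be an elliptic curve of conductor $N$ without complex multiplication, with Hecke eigenvalues $a_q$. Let $K\subset\mathbb R$ be a real quadratic field of discriminant $\delta_K$. We suppose that $N=DM$, where $D\geq1$ is a product of an even number of distinct primes inert in $K$, and the primes dividing $M$ split in $K$. (The last condition is implicit in \cite[\S4.2]{LRV2}, where it is needed for oriented embeddings to exist.) For $c$ prime to $N\delta_K$, let $H_c$ be the narrow ring class field of conductor $c$ and put $G_c:=\Gal(H_c/K)$.

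A character $\chi$ of $G_c$ and a sign $\epsilon$ determine a sum of geodesic periods $\cL^\epsilon(\chi)\in\Z[\frac12][\chi]$. When $\epsilon$ is the parity of $\chi$, this is the algebraic part $\cL_K(E,\chi,1)$ of \cite{LRV2}. For a prime $\ell\nmid Nc$ inert in $K$ they also determine a sum of Darmon points $P^\epsilon_\chi\in(\cT(K_\ell)/L)\otimes\Z[\chi]$, where $\cT/L$ is an $\ell$-adic torus. The construction involves the exponent $t_\ell$ of the abelianization of Ihara's group $\G_\ell$, and a fixed auxiliary prime $r\nmid N\ell$. Put $u:=a_r-r-1$, which is non-zero by Hasse's bound. If $\ell$ is $p$-admissible (Definition \ref{adm}), the valuation induces a homomorphism $\partial_\ell:\cT(K_\ell)/L\to\F_p$; see Remark \ref{norm} for its normalization.

\begin{theorem}\label{A}
Let $p\nmid 2u$ be a prime and let $\ell$ be $p$-admissible. For all $\chi$ and $\epsilon$,
\[ (\partial_\ell\otimes\mathrm{id})(P^\epsilon_\chi)=t_\ell\cdot\cL^\epsilon(\chi)\qquad\text{in }\Z[\chi]/p\Z[\chi]. \]
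\end{theorem}

This is unconditional. The next statement depends, as it does in \cite{LRV2}, on the rationality conjecture for Darmon points.

\begin{theorem}\label{B}
Assume Conjecture \ref{conj}. Let $K\subset K'\subset H_c$ be a field with $L_{K'}(E,1)\neq0$. Then $\Sel_p(E/K')=0$ for all but finitely many primes $p$, and so $E(K')$ is finite.
\end{theorem}

The finiteness of $E(K')$ has since been obtained without the conjecture by Darmon and Rotger \cite{DR}, using $p$-adic families of diagonal cycles. That work does not give the vanishing of the Selmer groups.

The argument differs from that of \cite{LRV2} in three places.
\begin{itemize}
\item We evaluate the $2$-cocycle defining the points only on the two factors of the amalgam $\G_\ell$, where its valuation can be read off directly. This one computation shows that $\partial_\ell$ is well defined and proves Theorem \ref{A}. It needs no level raising theorem and no calculation with coset representatives along the tree. It also covers both congruences $a_\ell\equiv\pm(\ell+1)$, whereas \cite[\S7]{LRV2} treats the minus sign.
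\item Theorem \ref{B} requires primes $\ell$ with $p\nmid t_\ell$. In \cite{LRV2} they come from Ihara's lemma for Shimura curves, whose proofs use $p$-adic Hodge theory \cite{DT} or patching \cite{MS}. We show instead that $t_\ell$ is bounded on a suitable Chebotarev set (Proposition \ref{ihara}), and that this suffices.
\item We do not determine the multiplicity of $E[p]$ in the Jacobian. One Galois-equivariant map to $E[p]$ is enough (Lemma \ref{kummer}).
\end{itemize}

Several ideas are borrowed. Proving the formula by comparing two splittings of a cocycle is the strategy of \cite{BDD} and \cite{LRV2}. The relation between the amalgam and the degeneracy maps is in Ribet's \cite{Ri}, and a comparison of lifts over the two factors appears, for the Dedekind--Rademacher cocycle, in \cite{DPV}. The descent by admissible primes, including the use of \cite{BLR}, is due to Bertolini and Darmon \cite{BD}; see also \cite{LV}. We have not met Proposition \ref{ihara} in the literature. As in \cite{LRV2}, the analytic input to Theorem \ref{B} is Waldspurger's formula.

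\vskip2mm
\noindent\emph{Notation and conventions.} We write $G_F$ for the absolute Galois group of a field $F$, and $\ord$ for the $\ell$-adic valuation. Homology has coefficients in $\Z$, and points of tori are written additively. For a function $A$ from a group to an abelian group we put $\mathrm dA(g,h):=A(gh)-A(g)-A(h)$.

\section{On the abelianization of Ihara's group}

\subsection{The amalgam}

Let $R$ be an Eichler order of level $M$ in the quaternion algebra over $\Q$ of discriminant $D$. Let $\G_0$ be its group of elements of reduced norm $1$, and $X=X_0^D(M)$ the associated compact curve. For a prime $\ell\nmid N$, identify $R\otimes\Z_\ell$ with $\mathrm M_2(\Z_\ell)$. Let $\G_0(\ell)\subset\G_0$ consist of the elements that are upper triangular modulo $\ell$, and let $X_\ell=X_0^D(M\ell)$ be its curve. Let $\omega_\ell\in R$ be an Atkin--Lehner element of norm $\ell$; it lies in $\GL_2(\Z_\ell)\diag(\ell,1)$. Put $\hat\G_0:=\omega_\ell^{-1}\G_0\omega_\ell$, so that $\G_0\cap\hat\G_0=\G_0(\ell)$.

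Ihara's group $\G_\ell$ is the group of norm $1$ elements of $R[1/\ell]$. It is dense in $\SL_2(\Q_\ell)$ by strong approximation, so that \cite[Ch.~II, \S1.4]{Trees}
\begin{equation}\label{amalgam}
\G_\ell=\G_0*_{\G_0(\ell)}\hat\G_0 .
\end{equation}
Its abelianization is finite \cite{Mar}, and $t_\ell$ denotes the exponent. Abelianizing \eqref{amalgam} and changing the sign of the second factor gives
\begin{equation}\label{ab}
\G_\ell^{\ab}\simeq(\G_0^{\ab})^2/I_\ell,\qquad I_\ell:=\bigl\{([x],[\omega_\ell x\omega_\ell^{-1}]) : x\in\G_0(\ell)\bigr\}.
\end{equation}
The elements of $R$ of norm $\ell$ form the single double coset $\G_0\omega_\ell\G_0$. Hence, for $x,y\in\G_0$,
\begin{equation}\label{crit}
\alpha x=y\alpha\ \text{ for some $\alpha\in R$ of norm $\ell$}\quad\Longrightarrow\quad([x],[y])\in I_\ell .
\end{equation}

\subsection{Variation with $\ell$}

We shall use a classical fact. A primitive integral binary quadratic form of non-square discriminant $\Delta$, not negative definite, corresponds to a narrow ideal class of the quadratic order of discriminant $\Delta$. The form represents a prime $\ell\nmid\Delta$ exactly when this class contains an ideal of norm $\ell$. By Artin reciprocity, this depends only on the Frobenius class of $\ell$ in the narrow ring class field of the order. That field is Galois over $\Q$ and unramified at the primes not dividing $\Delta$.

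\begin{proposition}\label{ihara}
Let $q\nmid 6N$ be a prime. There is a finite Galois extension $F_0/\Q$, unramified at $q$, such that $t_\ell\mid t_q$ for all but finitely many of the primes $\ell$ having the same Frobenius class in $\Gal(F_0/\Q)$ as $q$.
\end{proposition}

\begin{proof}
The upper left entry gives a homomorphism $\G_0(q)\to\F_q^\times$, which is onto by strong approximation. As $q\geq5$, the preimage of $\{\pm1\}$ is a proper subgroup, so its complement generates $\G_0(q)$. Since $\G_0(q)$ is finitely generated, it therefore has a finite set of generators, each with two distinct eigenvalues in $\F_q$.

Let $x$ be one of them and put $y:=\omega_qx\omega_q^{-1}\in\G_0$. Let $Q_x$ be the restriction of the reduced norm to the lattice
\[ \Lambda_x:=\{\alpha\in R:\alpha x=y\alpha\}. \]
By Hensel's lemma, $x$ and $y$ are $\GL_2(\Z_q)$-conjugate to the same diagonal matrix. So $\Lambda_x\otimes\Z_q$ is obtained from the ring of diagonal matrices over $\Z_q$ by left and right multiplication by elements of $\GL_2(\Z_q)$. Thus $Q_x$ is a binary form of discriminant prime to $q$. It represents $q$, at $\alpha=\omega_q$, so it is primitive and not negative definite. Its discriminant is not a square, because $\Lambda_x\otimes\Q=\omega_q\Q[x]$, and $\Q[x]$ is a field as $x$ has norm $1$ and integral trace different from $\pm2$.

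Let $F_0$ be the compositum of the narrow ring class fields attached to the finitely many forms $Q_x$. Suppose that $\ell$ is prime to $N$ and to their discriminants, and has the same Frobenius class as $q$. Then every $Q_x$ represents $\ell$. By \eqref{crit}, $I_\ell$ contains a set of generators of $I_q$. By \eqref{ab}, $\G_\ell^{\ab}$ is a quotient of $\G_q^{\ab}$.
\end{proof}

\section{Darmon points and algebraic parts of special values}

This section recalls definitions from \cite[\S\S3--4]{LRV2}. Fix a sign $\epsilon$ and a prime $\ell\nmid Ncr$ inert in $K$, and write $\G:=\G_\ell$ and $t:=t_\ell$.

\subsection{The torus and its lattice}

The degeneracy maps $\pi_1,\pi_2:X_\ell\to X$ satisfy $\pi_{1*}[g]=[g]$ and $\pi_{2*}[g]=[\omega_\ell g\omega_\ell^{-1}]$ for $g\in\G_0(\ell)$. They give maps
\[ \pi_*:H_1(X_\ell)\to H_1(X)^2,\qquad\pi^*:H_1(X)^2\to H_1(X_\ell),\qquad\pi_*\pi^*=\begin{pmatrix}\ell+1&T_\ell\\T_\ell&\ell+1\end{pmatrix}. \]
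Let $\tau$ denote complex conjugation. Let $\HH_0$ be the maximal torsion-free quotient of $\coker\pi^*$, and $\HH$ that of $\HH_0/(\tau-\epsilon)\HH_0$. Put $\cT:=\mathbb G_m\otimes\HH$. The valuation induces a map $\ord:\cT(K_\ell)\to\HH$.

Darmon points are built from a $1$-cocycle $g\mapsto\mu_g$ on $\G$, with values in the $\HH$-valued measures of total mass $0$ on $\PP^1(\Q_\ell)$. Besides the relation $\mu_{gh}=\mu_g+g\mu_h$, we need only its normalization
\begin{equation}\label{mu}
\mu_g(\Z_\ell)=(T_r-r-1)[g]\qquad\text{for }g\in\G_0(\ell).
\end{equation}
For $D>1$ the class of $\mu$ is defined by applying $T_r-r-1$ to a cocycle $\mu^{\mathcal Y}$ which by definition has $\mu^{\mathcal Y}_g(\Z_\ell)=[g]$ on $\G_0(\ell)$. Restricting to $\G_0(\ell)$ and evaluating on $\Z_\ell$ kills coboundaries. It also commutes with $T_r$, since the same coset representatives serve for both groups and preserve $\Z_\ell$ \cite[\S2.3]{LRV1}. This gives \eqref{mu}.

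For $D=1$ one takes $\mu_g=\mu\{\infty\to g\infty\}$, using the measure-valued modular symbol of \cite{Das}. The mass of $\Z_\ell$ is then the class of the path from $\infty$ to $g\infty$, carried into $\HH$ by a Hecke operator killing the cusps. With the operator $T_r-r-1$ for $r\equiv1\pmod N$, this is \eqref{mu}. For any other choice of operator, replace $u$ below by its eigenvalue.

For $z\in K_\ell-\Q_\ell$, the multiplicative integral
\[ d_z(g,h):=\mint_{\PP^1(\Q_\ell)}\frac{x-g^{-1}z}{x-z}\,d\mu_h(x)\in\cT(K_\ell) \]
is a $2$-cocycle on $\G$ whose class does not depend on $z$. The lattice $L$ is the image of the resulting map $H_2(\G)\to\cT(K_\ell)$. As $\cT(\C_\ell)/L$ is divisible, there is a function $\beta_z:\G\to\cT(\C_\ell)/L$ with $\mathrm d\beta_z=d_z\bmod L$. Modulo $\cT(K_\ell)$ the function $\beta_z$ is a homomorphism, so $t\beta_z$ takes values in $\cT(K_\ell)/L$.

\subsection{Darmon points}

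Let $\cO_c$ be the order of $K$ of conductor $c$, and $\varepsilon_c>1$ its fundamental unit of norm $1$. Through the reciprocity map, $G_c$ acts simply transitively on the $\G_0$-conjugacy classes of oriented optimal embeddings $\cO_c\to R$. Fix such an embedding $\psi_1$, and let $\psi_\sigma$ represent its translate by $\sigma\in G_c$. Put $\gamma_\sigma:=\psi_\sigma(\varepsilon_c)\in\G_0$, and define $z_\sigma\in K_\ell-\Q_\ell$ by $\psi_\sigma(\alpha)\binom{z_\sigma}1=\alpha\binom{z_\sigma}1$ for $\alpha\in\cO_c$. The Darmon points and their twisted sums are
\[ P_\sigma:=t\beta_{z_\sigma}(\gamma_\sigma)\in\cT(K_\ell)/L,\qquad P_\chi^\epsilon:=\sum_{\sigma\in G_c}P_\sigma\otimes\chi^{-1}(\sigma). \]
The following conjecture, understood for all $c$, $\ell$ and $\epsilon$, is used only in Section \ref{arith}. Note that $\ell\cO_K$ splits completely in $H_c$.

\begin{conjecture}\label{conj}
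\begin{enumerate}
\item Over $K_\ell$, the quotient $\cT/L$ is isomorphic to an abelian variety $J_{/\Q}$ that is $\Q$-isogenous to the $\ell$-new quotient of the Jacobian of $X_\ell$, compatibly with Hecke operators.
\item For some $K$-embedding $H_c\hookrightarrow K_\ell$, the points $P_\sigma$ lie in $J(H_c)$ and satisfy $P_\sigma=\sigma^{-1}P_1$.
\end{enumerate}
\end{conjecture}

Part (2) is the conjecture of \cite[\S3.2]{LRV2}. Part (1) spells out the standing hypothesis on the variety $J=J_\epsilon^{(\ell)}$ under which that conjecture is formulated and applied \cite[\S\S3.1, 6.2]{LRV2}.

\subsection{The algebraic part and Waldspurger's formula}

Fix a modular parametrization $\pi_E:X\to E$ over $\Q$, and generators $\alpha^\pm$ of the eigenspaces of $\tau$ on $H_1(E)\otimes\Z[\frac12]$. Write $\pi_{E*}=\varphi^+\alpha^++\varphi^-\alpha^-$. The maps $\varphi^\epsilon:H_1(X)\to\Z[\frac12]$ satisfy $\varphi^\epsilon\tau=\epsilon\varphi^\epsilon$ and $\varphi^\epsilon T_q=a_q\varphi^\epsilon$ for $q\nmid N$. We also regard them as homomorphisms on $\G_0$. Set
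\[ \Theta_c^\epsilon:=\sum_{\sigma\in G_c}\varphi^\epsilon(\gamma_\sigma)\,\sigma^{-1}\in\Z[\tfrac12][G_c],\qquad\cL^\epsilon(\chi):=\chi(\Theta^\epsilon_c). \]

\begin{theorem}[Waldspurger's formula]\label{wald}
If $\chi$ has conductor exactly $c$ and $\omega_E$ is a N\'eron differential, then there is a constant $C\neq0$ such that
\[ L_K(E,\chi,1)=C\,\Bigl|\sum_{\sigma\in G_c}\chi^{-1}(\sigma)\int_{[\gamma_\sigma]}\pi_E^*\omega_E\Bigr|^2 . \]
In particular, if $L_K(E,\chi,1)\ne0$ then $\cL^\epsilon(\chi)\neq0$ for some $\epsilon$.
\end{theorem}

This explicit form of \cite{Wa} is due to Popa \cite{Po} under additional hypotheses. In the present generality it is contained in \cite[Theorem 4.1]{MW} and \cite[Theorem 1.8]{CST}. The toric period in those papers is an integral over $K^\times\mathbb A_\Q^\times\backslash\mathbb A_K^\times/\widehat\cO_c^\times$. This space is a union of circles indexed by $G_c$, which map to the closed geodesics of the $\gamma_\sigma$; compare \cite[\S6]{Po} and \cite[\S3]{LMH}.

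\section{Admissible primes}

\subsection{Definition and choice of $p$}

\begin{definition}\label{adm}
A prime $\ell\nmid Npcr$ is \emph{$p$-admissible} if it is inert in $K$, if $p\nmid(\ell^2-1)t_\ell$, and if $a_\ell\equiv\delta(\ell+1)\pmod p$ for some $\delta\in\{\pm1\}$.
\end{definition}

The admissible primes of \cite[\S5.2]{LRV2} satisfy these conditions. The rest of this section is needed only for Theorem \ref{B}.

Fix a prime $\ell_0\nmid6Nc$ inert in $K$. Let $F$ be the compositum of $H_c$ and the field given by Proposition \ref{ihara} for $q=\ell_0$. It is Galois over $\Q$, unramified at $\ell_0$ and independent of $p$.

\begin{ass}\label{ass}
\begin{enumerate}
\item $p\nmid 6Nc\,\delta_K\,u\,t_{\ell_0}$;
\item $G_F$ acts on $E[p]$ through the whole of $\GL_2(\F_p)$;
\item $E(H_{c,w})/pE(H_{c,w})=0$ for every prime $w\mid N$ of $H_c$.
\end{enumerate}
\end{ass}

These conditions hold for all but finitely many $p$. For (2) this is Serre's open image theorem \cite{Se} over $F$. For (3), note that $E(H_{c,w})$ has a pro-$q$ subgroup of finite index, where $q$ is the prime below $w$.

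\subsection{Detecting cohomology classes}

\begin{proposition}\label{cheb}
Let $p$ satisfy Assumption \ref{ass} and let $0\neq s\in H^1(H_c,E[p])$. Then $\res_w(s)\neq0$ for some prime $w$ of $H_c$ above a $p$-admissible prime.
\end{proposition}

\begin{proof}
Put $F':=F(E[p])$, so that $\Gal(F'/\Q)=\Gal(F/\Q)\times\GL_2(\F_p)$. The central element $(1,-1)$ of $\Gal(F'/H_c)$ acts on $E[p]$ as $-1$, so $H^1(\Gal(F'/H_c),E[p])=0$. Hence every non-zero class in $H^1(H_c,E[p])$ restricts to a non-zero $G_{H_c}$-equivariant homomorphism $G_{F'}\to E[p]$. By irreducibility this homomorphism is onto.

Let $g_0\in\Gal(F/\Q)$ be a Frobenius element at $\ell_0$. Since $p$ is odd, there is a sign $\delta$ with $s':=s+\delta g_0s\neq0$. Choose $g\in G_\Q$ with image $(g_0,\delta\diag(1,2))$. Then $g^2\in G_{H_c}$, because $g$ is non-trivial on $K$ and $\Gal(H_c/\Q)$ is generalized dihedral.

Let $x:E[p]\to\F_p$ be the first coordinate, so that $x\circ g=\delta x$, and represent $s$ by a cocycle. For $h\in G_{F'}$ we have $(gh)^2=g^2\cdot g^{-1}hg\cdot h$ and $(g_0s)(h)=g\cdot s(g^{-1}hg)$. Therefore
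\[ x\bigl(s((gh)^2)\bigr)=x\bigl(s(g^2)\bigr)+x\bigl(s'(h)\bigr). \]
As $s'$ maps $G_{F'}$ onto $E[p]$, we can choose $h$ so that this is non-zero.

Take a finite Galois extension of $\Q$, containing $F'$, through which the cocycle $s$ factors. By Chebotarev's theorem, infinitely many primes $\ell$ have $gh$ as a Frobenius element in this extension. They are inert in $K$, and $\ell\equiv2$, $a_\ell\equiv3\delta\pmod p$. By Proposition \ref{ihara}, all but finitely many satisfy $t_\ell\mid t_{\ell_0}$, and so are $p$-admissible. Finally, $(gh)^2$ is a Frobenius element at a prime $w\mid\ell$ of $H_c$. The value of any coboundary at $(gh)^2$ lies in $\ker x$, so $\res_w(s)\neq0$.
\end{proof}

\begin{remark}
Both signs $\delta$ are needed. If $\delta=-1$ then $\mathrm{Frob}_\ell-1$ is invertible on $E[p]$, so a class coming from $\Sel_p(E/\Q)$ is trivial at all primes above $\ell$.
\end{remark}

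\section{The Gross--Zagier type formula}

Let $p\nmid2u$, and let $\ell$ be $p$-admissible with sign $\delta$. Write $\varphi$ for $\varphi^\epsilon$ modulo $p$.

\subsection{Auxiliary results}

Define
\[ \lambda:=u^{-1}\varphi\circ(\pi_{1*}-\delta\pi_{2*}):H_1(X_\ell)\longrightarrow\F_p . \]
It satisfies $\lambda\tau=\epsilon\lambda$ and $\lambda T_q=a_q\lambda$ for $q\nmid N\ell$.

\begin{lemma}
The map $\lambda$ factors through $\HH$.
\end{lemma}

\begin{proof}
The formula for $\pi_*\pi^*$ and the congruence $a_\ell\equiv\delta(\ell+1)$ give $\lambda\pi^*=0$. By Poincar\'e duality $\pi^*$ is the transpose of $\pi_*$, so their cokernels have isomorphic torsion subgroups. By \eqref{ab}, $\coker\pi_*$ is a quotient of $\G^{\ab}$, whose order is prime to $p$. So $\lambda$ factors through $\HH_0$, and then through $\HH_0/(\tau-\epsilon)\HH_0$. The torsion of the last group is killed by $2$.
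\end{proof}

Let $\cA$ be the set of integers of $K_\ell$ whose residue class is not in $\F_\ell$. It is stable under $\GL_2(\Z_\ell)$. Hence $\G_0$ preserves $\cA$ and $\hat\G_0$ preserves $\ell^{-1}\cA$.

\begin{proposition}\label{split}
Let $z\in\cA$. There is a function $A:\G\to\F_p$ with $\mathrm dA=\lambda\circ\ord\circ\,d_z$ and $A|_{\G_0}=\varphi$.
\end{proposition}

\begin{proof}
For $z_1,z_2\in K_\ell-\Q_\ell$ and a measure $\nu$ of total mass $0$, put
\[ \{z_1,z_2;\nu\}:=\int_{\PP^1(\Q_\ell)}\ord\Bigl(\frac{x-z_2}{x-z_1}\Bigr)d\nu(x)\in\HH . \]
The integrand is locally constant, and $\ord d_z(g,h)=\{z,g^{-1}z;\mu_h\}$. The symbol is additive in the divisor $(z_2)-(z_1)$, and is unchanged when an element of $\G$ acts on all three entries.

For $x\in\Q_\ell$, the valuation $\ord(x-w)$ equals $\min(0,\ord x)$ if $w\in\cA$, and $\min(-1,\ord x)$ if $w\in\ell^{-1}\cA$. Hence
\[ \{z,w;\nu\}=0\quad(w\in\cA),\qquad\{z,w;\nu\}=-\nu(\Z_\ell)\quad(w\in\ell^{-1}\cA). \]
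So $\ord d_z$ vanishes on $\G_0\times\G_0$. Put $m(g):=\mu_g(\Z_\ell)$ and $w:=z/\ell$. For $g,h\in\hat\G_0$ we get
\[ \ord d_z(g,h)=\{z,w;\mu_h\}-\{z,gw;g\mu_h\}=(g\mu_h-\mu_h)(\Z_\ell)=\mathrm dm(g,h). \]
Thus the cocycle $b:=\lambda\circ\ord\circ\,d_z$ equals $\mathrm dA$ on each of $\G_0$ and $\hat\G_0$ if we set
\[ A(g):=\varphi(g)\quad(g\in\G_0),\qquad A(g):=\lambda(m(g))+\delta\varphi(\omega_\ell g\omega_\ell^{-1})\quad(g\in\hat\G_0). \]
The two formulas agree on $\G_0(\ell)$, because there \eqref{mu} gives
\[ \lambda(m(g))=u\lambda([g])=\varphi(g)-\delta\varphi(\omega_\ell g\omega_\ell^{-1}). \]
Now let $\tilde\G=\F_p\times\G$ be the central extension with product $(i,g)(j,h)=(i+j+b(g,h),gh)$. The rule $g\mapsto(A(g),g)$ defines homomorphisms from $\G_0$ and $\hat\G_0$ to $\tilde\G$ that agree on $\G_0(\ell)$. By \eqref{amalgam} they extend to a homomorphic section $\G\to\tilde\G$. Its first coordinate is the required function.
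\end{proof}

\subsection{Proof of the formula}

A coboundary vanishes on $H_2(\G)$, so Proposition \ref{split} shows that $\lambda(\ord L)=0$. We may therefore define
\[ \partial_\ell:=\lambda\circ\ord:\cT(K_\ell)/L\longrightarrow\F_p . \]

\begin{theorem}\label{rec}
For every $\sigma\in G_c$ we have $\partial_\ell(P_\sigma)=t\,\varphi(\gamma_\sigma)$.
\end{theorem}

\begin{proof}
We first check that $z_\sigma\in\cA$. As $\ell\nmid c$, there is an $\alpha\in\cO_c\cap\cA$. The matrix $\psi_\sigma(\alpha)\in\mathrm M_2(\Z_\ell)$ has irreducible characteristic polynomial modulo $\ell$, so its bottom row $(y_1,y_2)$ has $y_1\in\Z_\ell^\times$. Hence $z_\sigma=(\alpha-y_2)/y_1\in\cA$.

Let $A$ be given by Proposition \ref{split} for $z=z_\sigma$. The functions $\partial_\ell\circ(t\beta_{z_\sigma})$ and $tA$ have the same coboundary, so they differ by a homomorphism $\G\to\F_p$. This homomorphism is zero because $p\nmid t$. Now evaluate at $\gamma_\sigma\in\G_0$.
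\end{proof}

Multiplying by $\chi^{-1}(\sigma)$ and summing over $\sigma$ proves Theorem \ref{A}.

\begin{remark}\label{norm}
The map of \cite[\S\S6.1, 7.1]{LRV2} is $\ord$ followed by the linear form induced by $\varphi\circ((\ell+1)\pi_{1*}-T_\ell\pi_{2*})=(\ell+1)u\lambda$. It is therefore our $\partial_\ell$, up to rescaling by the unit $(\ell+1)u$ the identification of its target with $\F_p$. This unit is suppressed in \cite[\S7]{LRV2}. Our normalization is the one for which the formula holds exactly as stated.
\end{remark}

\section{Arithmetic consequences}\label{arith}

From now on we assume Conjecture \ref{conj}, and $p$ satisfies Assumption \ref{ass}.

\subsection{Kummer classes at an admissible prime}

Let $\ell$ be $p$-admissible and let $\phi\in G_{K_\ell}$ be a Frobenius element. The module $E[p]$ is unramified at $\ell$, and $\mathrm{Frob}_\ell$ has eigenvalues $\delta\ell$ and $\delta$. So $\phi$ has the distinct eigenvalues $\ell^2$ and $1$, and we can fix a decomposition of $G_{K_\ell}$-modules $E[p]=\bmu_p\oplus\F_p$. Let $\xi\in H^1(K_\ell,E[p])$ be the image of $\ell\in K_\ell^\times/K_\ell^{\times p}=H^1(K_\ell,\bmu_p)$.

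The unramified classes in $H^1(K_\ell,E[p])$ are the unramified characters with values in the summand $\F_p$. The Weil pairing puts the two summands in duality, and $\ell$ is a uniformizer. By local class field theory, the Tate pairing therefore satisfies
\begin{equation}\label{tate}
\langle\xi,y\rangle\neq0\qquad\text{for every non-zero unramified }y\in H^1(K_\ell,E[p]).
\end{equation}

We use the theorem of Boston, Lenstra and Ribet \cite{BLR}. Let $V$ be an absolutely irreducible two-dimensional representation of a group, and $W$ a finite-dimensional representation over the same field. If each group element, acting on $W$, is killed by its characteristic polynomial on $V$, then $W$ is a direct sum of copies of $V$.

\begin{lemma}\label{kummer}
There is a $G_\Q$-equivariant map $\theta:J[p]\to E[p]$ that sends the Kummer class of each $P\in\cT(K_\ell)/L$ to $\partial_\ell(P)\,\xi$.
\end{lemma}

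\begin{proof}
Let $W:=J[p]/\sum_{q\nmid N\ell}(T_q-a_q)J[p]$. By the Eichler--Shimura relation, $\mathrm{Frob}_q^2-a_q\mathrm{Frob}_q+q$ kills $W$ for $q\nmid N\ell p$. Chebotarev's theorem and \cite{BLR} give $W\simeq E[p]^n$ for some $n\geq0$.

The uniformization gives an exact sequence of $G_{K_\ell}$-modules
\[ 0\longrightarrow\bmu_p\otimes\HH\longrightarrow J[p]\longrightarrow L/pL\longrightarrow0, \]
with trivial action on $L/pL$. So $e:=(\phi-1)/(\ell^2-1)$ is a Hecke-equivariant projector of $J[p]$ onto $\bmu_p\otimes\HH$. It also projects $E[p]$ onto $\bmu_p$.

The map $\theta_0:=(1\otimes\lambda)\circ e:J[p]\to\bmu_p$ factors through $W$ and satisfies $\theta_0e=\theta_0$. On the $i$-th copy of $E[p]$ it is therefore $k_ie$ for some $k_i\in\F_p$. Let $\theta$ be the projection to $W$ followed by $(x_i)\mapsto\sum k_ix_i$. Then $\theta$ is $G_\Q$-equivariant and $\theta e=\theta_0$, so $\theta$ restricts to $1\otimes\lambda$ on $\bmu_p\otimes\HH$.

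Consequently $\theta$ sends the Kummer class of $x\otimes h\in K_\ell^\times\otimes\HH$ to $\lambda(h)$ times the class of $x$ in $H^1(K_\ell,\bmu_p)$. Units of $K_\ell$ are $p$-th powers since $p\nmid\ell(\ell^2-1)$, so this is $\lambda(h)\ord(x)\,\xi$.
\end{proof}

\subsection{Annihilation of the Selmer group}

\begin{theorem}\label{ann}
For both signs $\epsilon$, the element $\Theta_c^\epsilon$ annihilates $\Sel_p(E/H_c)$.
\end{theorem}

\begin{proof}
Let $s\in\Sel_p(E/H_c)$ and let $\ell$ be any $p$-admissible prime. Let $\kappa\in H^1(H_c,E[p])$ be the image under $\theta$ of the Kummer class of $P_1\in J(H_c)$.

We claim that the local Tate pairing $\langle\kappa,s\rangle_w$ vanishes at every place $w\nmid\ell$. If $w$ is archimedean, this holds because $p$ is odd. If $w\mid N$, then $\res_w(s)=0$ by Assumption \ref{ass}(3). At any other $w$, the varieties $J$ and $E$ extend to abelian schemes $\mathcal J$ and $\mathcal E$ over the valuation ring $\cO_w$, and $\theta$ extends to a morphism $\mathcal J[p]\to\mathcal E[p]$. For $w\nmid p$ this is because both group schemes are \'etale. For $w\mid p$ it is Raynaud's theorem that the generic fibre functor on finite flat commutative $p$-group schemes is fully faithful when the ramification index, here $1$, is less than $p-1$ \cite[Corollaire 3.3.6]{Ray}. Hence $\res_w(\kappa)$ comes from $H^1_{\rm fppf}(\cO_w,\mathcal E[p])$. This group is the Kummer image of $E(H_{c,w})$, since $H^1(\cO_w,\mathcal E)=0$ by Lang's theorem. The Kummer image is isotropic and contains $\res_w(s)$, which proves the claim.

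Let $v\mid\ell$ be the prime given by the embedding in Conjecture \ref{conj}. The primes above $\ell$ are the $\sigma v$ for $\sigma\in G_c$, and they are distinct. Since $\sigma^{-1}P_1=P_\sigma$, Lemma \ref{kummer} and Theorem \ref{rec} give $\res_v(\sigma^{-1}\kappa)=t\varphi(\gamma_\sigma)\xi$. The local invariants of a global Brauer class sum to zero, so
\[ 0=\sum_{\sigma}\langle\kappa,s\rangle_{\sigma v}=\sum_\sigma\langle\sigma^{-1}\kappa,\sigma^{-1}s\rangle_v=t\,\bigl\langle\xi,\res_v(\Theta_c^\epsilon s)\bigr\rangle . \]
The Selmer class $\Theta^\epsilon_cs$ is unramified at $v$ and $p\nmid t$, so $\res_v(\Theta_c^\epsilon s)=0$ by \eqref{tate}. Applying this to the $G_c$-conjugates of $s$ shows that $\Theta_c^\epsilon s$ is trivial at every prime above $\ell$. As $\ell$ was an arbitrary $p$-admissible prime, Proposition \ref{cheb} gives $\Theta_c^\epsilon s=0$.
\end{proof}

\subsection{Proof of the vanishing theorem}

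\begin{proof}[Proof of Theorem \ref{B}]
We have $L_{K'}(E,s)=\prod_\chi L_K(E,\chi,s)$, the product running over the characters of $\Gal(K'/K)$. So no factor vanishes at $s=1$. View each $\chi$ as a character of $G_{c(\chi)}$, where $c(\chi)\mid c$ is its conductor. By Theorem \ref{wald} there is a sign $\epsilon(\chi)$ such that $\cL_\chi:=\chi(\Theta_{c(\chi)}^{\epsilon(\chi)})$ is non-zero.

Let $p$ satisfy Assumption \ref{ass} for each conductor $c(\chi)$, and be prime to $|G_c|$ and to the norms of all the $\cL_\chi$. This excludes only finitely many primes. Reduce characters modulo a fixed prime of $\bar\Q$ above $p$. Then $\Sel_p(E/K')\otimes\bar\F_p$ is the direct sum of its $\chi$-eigenspaces.

Since $p\nmid|G_c|$, restriction and corestriction identify $\Sel_p(E/K'')$ with the $\Gal(H_c/K'')$-invariants of $\Sel_p(E/H_c)$ for every field $K\subset K''\subset H_c$. So the $\chi$-eigenspace of $\Sel_p(E/K')\otimes\bar\F_p$ is isomorphic to that of $\Sel_p(E/H_{c(\chi)})\otimes\bar\F_p$. On the latter, $\Theta^{\epsilon(\chi)}_{c(\chi)}$ acts as the reduction of $\cL_\chi$, which is non-zero. It also acts as zero, by Theorem \ref{ann}. Hence every eigenspace is trivial and $\Sel_p(E/K')=0$.

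Finally, $E(K')/pE(K')$ embeds in $\Sel_p(E/K')$, so the finitely generated group $E(K')$ is finite.
\end{proof}

\end{document}
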